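# Nonmonotone schemes for high-dimensional fully nonlinear PDEs: a sharp threshold and a counterexample to the vanishing moment method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Zhang and Zhuo [*Ann. Appl. Probab.* **25** (2015) 1540–1580] asked whether their trinomial scheme still converges when it is not monotone, in particular for the $G$-expectation. For covariances between $(1-\theta)I_d$ and $(1+\theta)I_d$, we show that the answer changes at $\theta\asymp d^{-1/2}$. Below this threshold the scheme converges. Above it the scheme blows up for a smooth, compactly supported payoff, for every branching probability, and so does the standard central difference scheme. Linear damping of high frequencies is not a remedy. We give a uniformly parabolic equation, with a convex $C^{1,1}$ generator, whose vanishing moment approximations in the sense of Feng and Neilan have solutions converging uniformly to a smooth function that does not solve the equation. The threshold for this failure is again $\theta\asymp d^{-1/2}$.

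## 1. Introduction

This paper concerns approximations of the fully nonlinear parabolic PDE
$$
-\partial_tu-G(D^2u)=0\quad\text{on }[0,T)\times\mathbb R^d,\qquad u(T,\cdot)=g. \tag{1.1}
$$
By the theorem of Barles and Souganidis [2], a consistent and stable scheme converges if it is monotone. Monotonicity is costly. It forces wide stencils (Motzkin and Wasow [15]), and it confines the probabilistic scheme of Fahim, Touzi and Warin [7] to ellipticity ratios at most $1+2/d$. Guo, Zhang and Zhuo [11] removed this restriction for diagonal generators by using a trinomial tree. Akian and Fodjo [1] treated more general Bellman equations with different weights.

The analysis in [11] does not cover Peng's $G$-expectation [17]. Its authors nevertheless observed convergence in a ten-dimensional example, and they left the behaviour of their scheme without monotonicity as an open problem.

Nonmonotone schemes are known to converge in several situations. These include smooth equations with smooth solutions (Strang [20]), small perturbations of monotone schemes (Froese and Oberman [10]), and equations satisfying the Cordes condition [5] (Smears and Süli [19]); see also [3, 4, 16]. A general strategy was proposed by Feng and Neilan [9]. Their *vanishing moment method* replaces $G(D^2u)$ by $G(D^2u)-\varepsilon\Delta^2u$, in analogy with vanishing viscosity. Whether its limits are viscosity solutions has been settled only in special cases; see the survey [8].

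In the negative direction, wrong limits are classical for first order equations [12], and they have been observed numerically in an uncertain volatility model [18]. One might still hope that uniform parabolicity and convexity make monotonicity unnecessary.

Our main contribution is to show that they do not, and to locate the transition. Suppose the admissible covariances lie between $(1-\theta)I_d$ and $(1+\theta)I_d$. The monotonicity conditions of [7, 11] then require $\theta=O(1/d)$. We prove the following.

- If $\theta\sqrt d<1$, the trinomial scheme converges in $L^2$ (Theorem 3.1). This part is the usual Cordes argument.
- If $\theta\sqrt d\ge C$, the trinomial approximation of the $G$-expectation of some payoff in $C_c^\infty$ tends to infinity along a sequence of time steps. The constant $C$ does not depend on the branching probability. The same holds for central differences, however small the CFL number (Theorem 4.5).
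- If $\theta$ is small and $\theta\sqrt d\ge C$, the vanishing moment method has wrong limits for a volatility control problem with quadratic cost (Theorem 5.2). Damping of higher order does not help. In high dimension the trinomial scheme fails for this problem too, however large its reference volatility (Theorem 5.3).

Thus a condition of Cordes type is needed for these methods, up to a constant factor. The ellipticity ratio in the counterexamples can be arbitrarily close to one.

All the constructions use the same fact. The Laplacian damps a pattern through the trace of its Hessian, while the nonlinearity responds to the trace norm, which can be $\sqrt d$ times larger. We find patterns that are regenerated by their own trace norm. The maximum principle rules this out for the PDE, but discretization or smoothing makes it possible.

Section 2 introduces the equations and the schemes. Section 3 proves convergence below the threshold, and Section 4 proves divergence above it. Section 5 treats the vanishing moment method. Section 6 discusses the scope of the results.

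## 2. Preliminaries

For a symmetric matrix $\gamma$, let $|\gamma|=\sqrt{\gamma:\gamma}$ be the Frobenius norm and $|\gamma|_1$ the sum of the absolute values of the eigenvalues. Thus $|\gamma|_1\le\sqrt{\operatorname{rank}\gamma}\,|\gamma|$. For periodic functions, $\|\cdot\|$ is the $L^2$ norm for the uniform probability measure on a period cell, and $\Pi$ subtracts the mean.

For $b>0$ define
$$
N_b(\gamma):=\max_{-bI\le B\le bI}\big(2B:\gamma-|B|^2\big).
$$
The maximizer $\pi_b(\gamma)$ is the projection of $\gamma$ onto the convex set $\{-bI\le B\le bI\}$. The function $N_b$ depends only on the nonzero eigenvalues of $\gamma$. We have $0\le N_b(\gamma)\le|\gamma|^2$, with $N_b(\gamma)=|\gamma|^2$ on that convex set, and $N_1(\gamma/b)=b^{-2}N_b(\gamma)$. Moreover,
$$
|N_b(\gamma+\gamma')-N_b(\gamma)|\le2b|\gamma'|_1,\qquad
0\le N_b(\gamma+\gamma')-N_b(\gamma)-2\pi_b(\gamma):\gamma'\le|\gamma'|^2. \tag{2.1}
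$$

Fix $\theta\in(0,1)$. With maxima taken over $(1-\theta)I\le a\le(1+\theta)I$, our two generators are
$$
\begin{aligned}
G_0(\gamma)&:=\max_a\tfrac12a:\gamma=\tfrac12\operatorname{tr}\gamma+\tfrac\theta2|\gamma|_1,\\
G_1(\gamma)&:=\max_a\Big[\tfrac12a:\gamma-\tfrac1{4\theta}|a-I|^2\Big]=\tfrac12\operatorname{tr}\gamma+\tfrac\theta4N_1(\gamma).
\end{aligned}
$$
The first defines the $G$-expectation. The second is of class $C^{1,1}$. Both are convex, Lipschitz and uniformly parabolic, both vanish at $0$, and $G_0-G_1$ is bounded.

**The trinomial scheme.** We use the scheme of [11] with constant parameters
$$
p\in(0,\tfrac13],\qquad \sigma_0=sI_d,\quad s\ge\tfrac12 .
$$
Let $\xi$ have independent components, equal to $\pm p^{-1/2}$ with probability $p/2$ each and to $0$ otherwise. Set
$$
\mathcal D_h^2\varphi(x):=\mathbb E\Big[\varphi(x+s\sqrt h\,\xi)\,\frac{(1-p)\xi\xi^T-(1-3p)\operatorname{diag}(\xi_i^2)-2pI}{(1-p)s^2h}\Big].
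$$
For $T/h\in\mathbb N$, put $u_h(T,\cdot)=g$ and, with $\varphi=u_h(t+h,\cdot)$,
$$
u_h(t,x):=\mathbb E\varphi(x+s\sqrt h\,\xi)+hG(\mathcal D_h^2\varphi(x))-\tfrac12hs^2\operatorname{tr}\mathcal D_h^2\varphi(x).
$$

The scheme lives on the lattice of mesh $\Delta x=s\sqrt{h/p}$. On $\mathbb Z^d$ define
$$
\nabla_iU(z)=\tfrac12[U(z+e_i)-U(z-e_i)],\qquad \Delta_iU(z)=U(z+e_i)-2U(z)+U(z-e_i),
$$
and let $P_i=1+\frac p2\Delta_i$ and $P=\prod_iP_i$. If $u_h(T-jh,\Delta x\,z)=hU_j(z)$, then $U_{j+1}=\mathbb TU_j$, where
$$
\mathbb TU:=AU+(G-\tfrac12\operatorname{tr})(\mathcal DU),\qquad A:=P+\tfrac12(1-s^2)\operatorname{tr}\mathcal D, \tag{2.2}
$$
$$
\mathcal D_{ii}:=\frac p{s^2}\Delta_i\prod_{k\ne i}P_k,\qquad
\mathcal D_{ij}:=\frac p{s^2}\nabla_i\nabla_j\prod_{k\ne i,j}P_k\quad(i\ne j). \tag{2.3}
$$
The map $\mathbb T$ does not depend on $h$. It commutes with translations, with signed permutations of the coordinates, and with the addition of constants.

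**The central difference scheme.** Let $H_{ii}=\Delta_i$ and $H_{ij}=\nabla_i\nabla_j$ for $i\neq j$. The explicit central difference scheme with $h=\nu(\Delta x)^2$ is (2.2) with $\mathcal D=\nu H$ and $A=1+\frac\nu2\sum_i\Delta_i$.

**Symbols.** For a frequency $\kappa\in[-\pi,\pi]^d\setminus\{0\}$ put
$$
y_i=p(1-\cos\kappa_i),\quad w_i=\frac{y_i}{1-y_i},\quad \eta_i=\frac{\sin\kappa_i}{1-y_i},\quad W=\sum_iw_i .
$$
Then $\widehat P=\prod_i(1+w_i)^{-1}\le(1+W)^{-1}$. For the trinomial scheme, (2.3) gives
$$
\widehat{\mathcal D}=-\frac{2\widehat PW}{s^2}\,\Sigma,\qquad
\Sigma:=\frac{p\,\eta\eta^T+\operatorname{diag}(2w_i-p\eta_i^2)}{2W}, \tag{2.4}
$$
$$
\widehat A=\widehat P\Big(1+W-\frac W{s^2}\Big),\qquad
1-\widehat A=\frac{\widehat PW}{s^2}(1+\Phi),\qquad
\Phi:=s^2\,\frac{\widehat P^{-1}-1-W}W\ge0. \tag{2.5}
$$
Since $2w_i-p\eta_i^2=(1-2p)w_i(1-\cos\kappa_i)/(1-y_i)\ge0$, the matrix $\Sigma$ is nonnegative with trace one. Also $-4\le\widehat A<1$, and $\widehat A\ge0$ if $s\ge1$.

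**Remark 2.1.** If the control is frozen at a constant $a$, the scheme has symbol $\widehat P(1+W-s^{-2}W\,a:\Sigma)$. For $s\ge1$ this lies in $[-1,1]$. The divergence proved below therefore cannot be detected by von Neumann analysis.

We use two terms for periodic functions $V$ on $\mathbb Z^d$. We call $V$ a *growing mode* if $\operatorname{osc}\mathbb T^jV\ge c\Lambda^j$ for all $j$, with $c>0$ and $\Lambda>1$. We call $V$ a *spurious wave* if $\mathbb TV=V+c$ with $c>0$. In the second case,
$$
u_h(t,x)=c(T-t)+hV(x/\Delta x) \tag{2.6}
$$
solves the scheme on the lattice and has bounded discrete Hessians. Its uniform limit $c(T-t)$ does not solve (1.1).

## 3. Convergence without monotonicity

Write $\|\varphi\|_h^2=(\Delta x)^d\sum_z|\varphi(\Delta x\,z)|^2$.

**Theorem 3.1.** *Let $G\in\{G_0,G_1\}$, $\theta\sqrt d<1$, $s\ge1$ and $g\in C_c^\infty(\mathbb R^d)$. There are constants $C,\alpha>0$, independent of $h$, such that the trinomial scheme satisfies*
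$$
\max_j\|(u_h-u)(T-jh,\cdot)\|_h\le Ch^\alpha .
$$

*Proof.* We use the Evans–Krylov theorem [13]: for a convex, uniformly parabolic $G(\gamma)$ and $g\in C_c^\infty$, the solution has finite norm in $C^{1+\alpha'/2,2+\alpha'}([0,T]\times\mathbb R^d)$ for some $\alpha'>0$.

Comparison with the barriers $\pm Ce^{C(T-t)\pm x_i}$ shows that $u$ decays exponentially in $x$. By interpolation, so do its $C^{1+\alpha,2+2\alpha}$ norms on unit cylinders, where $\alpha=\alpha'/4$. The scheme is exact on quadratic polynomials. Hence its truncation error per unit time satisfies $|r_j(x)|\le Ch^\alpha e^{-c|x|}$.

Put $\beta=\theta\sqrt d$. The function $G-\frac12\operatorname{tr}$ has Lipschitz constant at most $\beta/2$ in the Frobenius norm. The error $E_j=(u_h-u)(T-jh,\cdot)$ therefore satisfies
$$
E_0=0,\qquad E_{j+1}=AE_j+hF_j,\qquad |F_j|\le\tfrac\beta2|\mathcal D_h^2E_j|+|r_j| .
$$
By (2.4) and (2.5), $|\widehat{\mathcal D}|\le2(1-\widehat A)$ and $0\le\widehat A\le1$. Thus
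$$
\big|\widehat{\mathcal D_h^2E_j}\big|\le2(1-\widehat A)\sum_{i<j}\widehat A^{\,j-1-i}|\widehat F_i| .
$$
Let $[F]^2=h\sum_j\|F_j\|_h^2$. Young's inequality in $j$ and Parseval's identity give $[\mathcal D_h^2E]\le2[F]$. It follows that $[F]\le[r]/(1-\beta)\le Ch^\alpha$. Finally, $\|E_j\|_h\le h\sum_i\|F_i\|_h\le\sqrt T\,[F]$. ∎

## 4. Divergence for the $G$-expectation

In this section $G=G_0$ unless stated otherwise, so $\mathbb T$ is positively homogeneous.

### 4.1. From growing modes to divergence

**Lemma 4.1.** *Suppose that one of the two schemes has a growing mode. Then there are $g\in C_c^\infty(\mathbb R^d)$ and $c>0$ such that, for $h=T16^{-k}$ and all large $k$,*
$$
\max_{z\in\mathbb Z^d}u_h(0,\Delta x\,z)\ge\exp(ch^{-1/4}). \tag{4.1}
$$
*If $|s^2-1|\le\theta$ for the trinomial scheme, or $\nu d<1$ for the central scheme, then also*
$$
u_h(0,0)\ge\exp(ch^{-1/4}). \tag{4.2}
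$$

*Proof.* Extend the growing mode $V$ to a trigonometric polynomial. Let $\chi\in C_c^\infty((-1,1)^d)$ equal $1$ on $[-\frac12,\frac12]^d$. Let $\Delta x_k\asymp4^{-k}$ be the mesh for $h=T16^{-k}$, and define
$$
g(x):=\sum_{k\ge1}e^{-k^2}\chi(2^kx-4e_1)\,V(x/\Delta x_k).
$$
The summands have disjoint supports, and $g\in C_c^\infty$.

Fix a large $k$ and put $U_j(z)=u_h(T-jh,\Delta x_kz)$. By homogeneity, $U_{j+1}=\mathbb TU_j$. Let $j_k=\lfloor2^{-k}/(4\Delta x_k)\rfloor\asymp2^k$. Information moves at most one site per step in each coordinate. Hence
$$
U_{j_k}=e^{-k^2}\mathbb T^{j_k}V
$$
on a lattice cube whose side is comparable to $2^k$.

The operator $\operatorname{tr}\mathcal D$ is invertible on mean-zero functions of a fixed period. So $|\mathcal DU_{j_k}|_1\ge\exp(c2^k)$ somewhere in this cube. Since $A$ preserves sums,
$$
\sum_zU_{j+1}(z)=\sum_zU_j(z)+\frac\theta2\sum_z|\mathcal DU_j(z)|_1 .
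$$
At the last step the sum is therefore at least $\exp(c2^k)-C4^{kd}$, while the support has at most $C16^{kd}$ points. This proves (4.1).

Under the additional hypothesis, $\mathbb TU\ge QU$, where $Q=P$ for the trinomial scheme and $Q=A$ for the central scheme. In both cases $Q$ is the transition operator of a lazy symmetric random walk. In particular $U_j\ge-\sup|g|$ for all $j$.

The mean of $\mathbb T^jV$ is nondecreasing in $j$. Hence $U_{j_k}(z_k)\ge\exp(c2^k)$ at some point with $|z_k|\le C2^k$. By the local central limit theorem, the walk goes from $0$ to $z_k$ in $16^k-j_k$ steps with probability at least $c4^{-kd}$. This proves (4.2). ∎

### 4.2. A quadratic phase

We next construct a function whose discrete Hessian has a large, nonconstant trace norm. It is built from the inner product over $\mathbb Z_3$, a standard example of a bent function [14].

Let $q$ be a power of $3$, and let $\mathbb V$ be the coordinate space over $\mathbb Z_3$ with $q$ elements. Put $\ell=6q$, and label the coordinates of $\mathbb Z^\ell$ by $(\iota,\beta,\alpha)\in\{1,2\}\times\mathbb V\times\mathbb Z_3$. Define
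$$
X_\iota(z):=\sum_{\beta,\alpha}z_{\iota,\beta,\alpha}\,\beta,\qquad
\tau(z):=X_1(z)\cdot X_2(z)+\sum_{\iota,\beta,\alpha}z_{\iota,\beta,\alpha}\,\alpha\in\mathbb Z_3,\qquad
\mathsf e:=e^{2\pi i\tau/3}.
$$
The function $\tau$ is periodic and takes its three values equally often. Expanding the product gives
$$
\tau(z+z')=\tau(z)+\tau(\varpi_zz'), \tag{4.3}
$$
where the permutation $\varpi_z$ moves the coordinate $(\iota,\beta,\alpha)$ to $(\iota,\beta,\alpha+\beta\cdot X_{3-\iota}(z))$. Also, the permutation $(\iota,\beta,\alpha)\mapsto(\iota,(-1)^\iota\beta,-\alpha)$ changes $\tau$ into $-\tau$. Consequently $\mathbb T$ maps functions of $\tau$ to functions of $\tau$, and even ones to even ones.

For $\zeta\in\mathbb C$ write $|\zeta|_*=|\operatorname{Re}\zeta|+|\operatorname{Im}\zeta|$.

**Lemma 4.2.** *For $\zeta\in\mathbb C$,*
$$
\big|\operatorname{Re}\big(\zeta\,H\mathsf e(0)\big)\big|_1=\tfrac32q^{3/2}|\zeta|_*+O(q|\zeta|). \tag{4.4}
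$$
*If $p\ell\le M$, then $P\mathsf e(0)$ is real and, with constants depending only on $M$,*
$$
P\mathsf e(0)=e^{-p\ell}+O(1/\ell),\qquad
\big|\operatorname{Re}\big(\zeta\,\mathcal D\mathsf e(0)\big)\big|_1=\frac p{s^2}\Big[\tfrac32e^{-p\ell}q^{3/2}|\zeta|_*+O(q|\zeta|)\Big]. \tag{4.5}
$$

*Proof.* Let $\mathsf c_\alpha=\cos(2\pi\alpha/3)$ and $\mathsf s_\alpha=\sin(2\pi\alpha/3)$. The vectors $\mathsf c,\mathsf s\in\mathbb R^3$ are orthogonal, and each has squared length $3/2$.

The diagonal entries of $H\mathsf e(0)$ are $2(\mathsf c_\alpha-1)$. The entry joining two distinct coordinates with the same $\iota$ is $-\mathsf s_\alpha\mathsf s_{\alpha'}$. So each of the two diagonal blocks is the sum of a diagonal matrix and a rank-one matrix, both with bounded entries. Their trace norms are $O(q)$.

The entry joining $(1,\beta,\alpha)$ to $(2,\beta',\alpha')$ is
$$
\frac14\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,e^{2\pi i(\epsilon\alpha+\epsilon'\alpha'+\epsilon\epsilon'\beta\cdot\beta')/3}
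=-\mathsf c_{\beta\cdot\beta'}\mathsf s_\alpha\mathsf s_{\alpha'}+i\,\mathsf s_{\beta\cdot\beta'}\mathsf c_\alpha\mathsf c_{\alpha'} .
$$
The off-diagonal block of $\operatorname{Re}(\zeta H\mathsf e(0))$ is therefore
$$
-(\operatorname{Re}\zeta)\,\mathsf C\otimes\mathsf s\mathsf s^T-(\operatorname{Im}\zeta)\,\mathsf S\otimes\mathsf c\mathsf c^T,\qquad
\mathsf C=(\mathsf c_{\beta\cdot\beta'}),\quad\mathsf S=(\mathsf s_{\beta\cdot\beta'}).
$$
The two summands act on orthogonal subspaces. By orthogonality of characters, $\mathsf C^2/q$ and $\mathsf S^2/q$ are the projections onto the even and odd functions on $\mathbb V$. Thus $|\mathsf C|_1=\sqrt q(q+1)/2$ and $|\mathsf S|_1=\sqrt q(q-1)/2$. The block occurs twice in the matrix, and (4.4) follows.

By (4.3), $\sum_i\Delta_i\mathsf e=-2\ell\,\mathsf e$. The operators $P_i$ and $\exp(p\Delta_i/2)$ are contractions in the supremum norm. They differ by $O(p^2)$, and $P_i=1+O(p)$. So the product of all the $P_i$, or of all but one or two of them, maps $\mathsf e$ to $e^{-p\ell}\mathsf e+O(1/\ell)$.

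It follows that the entries of $s^2p^{-1}\mathcal D\mathsf e(0)-e^{-p\ell}H\mathsf e(0)$ are $O(1/\ell)$. Such a matrix has trace norm $O(\sqrt\ell)$, which proves (4.5). The symmetry $\tau\mapsto-\tau$ shows that $P\mathsf e(0)$ is real. ∎

A function of some of the coordinates will always be regarded as a function on $\mathbb Z^d$. This only adds zero rows and columns to its discrete Hessian.

**Lemma 4.3.** *For each $M\ge1$ there is $C_M$ with the following property. Suppose $\ell=6q\le d$, $\;ps^2\ell\le M$ and $\theta\sqrt\ell\ge C_M$. Then the trinomial scheme has a growing mode for $G_0$ and a spurious wave for $G_1$.*

*If $\ell\le d$ and $\theta\sqrt\ell$ exceeds an absolute constant, the central scheme has a growing mode for $G_0$, for every $\nu>0$.*

*Proof.* Let $V=-\operatorname{Re}\mathsf e$. It equals $-1$ where $\tau=0$ and $\frac12$ elsewhere. Every even function of $\tau$ is an affine function of $V$. Hence, for $G_0$, we have $\mathbb TV=\Lambda V+\text{const}$ for some $\Lambda$.

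Since $p\ell\le4M$, expanding the products in (2.3) gives $(P-1-\frac{s^2}2\operatorname{tr}\mathcal D)V=O(p^2\ell^2)$. Also $\operatorname{tr}\mathcal DV=O(p\ell/s^2)$. Thus $(A-1)V=O(p\ell/s^2)$.

By (4.3), $|\mathcal DV(z)|_1=|\operatorname{Re}(\mathsf e(z)\mathcal D\mathsf e(0))|_1$. Here $|\mathsf e(z)|_*$ equals $1$ where $\tau=0$ and $(1+\sqrt3)/2$ elsewhere. Subtracting the two values of $\mathbb TV-V$ and using (4.5), we get
$$
\frac32(\Lambda-1)=\frac p{s^2}\Big[\frac{3(\sqrt3-1)}8\,\theta e^{-p\ell}q^{3/2}+O(q)\Big].
$$
This is positive when $C_M$ is large, so $V$ is a growing mode. For the central scheme, use (4.4) and replace $p/s^2$ by $\nu$ and $e^{-p\ell}$ by $1$.

For $G_1$, write $\mathbb T(aV)=\Psi(a)V+\text{const}$ for $a>0$. The function $\Psi$ is continuous. Since $G_0-G_1$ is bounded, $\Psi(a)=\Lambda a+O(1)>a$ for large $a$. For small $a$ we have $\Psi(a)=\Lambda_0a+O(a^2)$, where $AV=\Lambda_0V$. Here $\Lambda_0<1$ by (2.5), so $\Psi(a)<a$.

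Hence $\mathbb T(aV)=aV+c$ for some $a>0$. Averaging shows that $c$ is the mean of $\frac\theta4N_1(a\mathcal DV)$, which is positive. ∎

### 4.3. Many blocks

When $pd$ is large, the averaging in (2.3) suppresses the preceding pattern. We then use many smaller blocks.

Let $L\in\{2,3\}$ and $\omega=e^{2\pi i/L}$. Let $\mathcal V$ be the space of real, mean-zero functions on $\mathbb Z_L^n$ that are invariant under permutations, under $t\mapsto-t$, and under $t\mapsto t+(1,\dots,1)$. Write $v(t)=\sum_k\hat v(k)\omega^{k\cdot t}$, and let $\deg k$ be the number of nonzero entries of $k$.

For $v\in\mathcal V$, only frequencies with $\sum_jk_j=0$ and $\deg k\ge2$ occur. The part of degree two is a multiple of
$$
v_0:=|Y|^2-1,\qquad Y:=n^{-1/2}\sum_j\omega^{t_j}.
$$
For $0<r\le\frac12$ define
$$
\zeta_j(v):=\sum_{k:\,k_j=1}r^{\deg k-2}\,\hat v(k)\,\omega^{k\cdot t},\qquad
\mathcal N(v):=n^{-1/2}\sum_j|\zeta_j(v)|_* .
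$$

**Lemma 4.4.** *There is an absolute constant $\varepsilon_0\in(0,\frac12]$ with the following property. Suppose $\mathbb T$ induces a map on functions on $\mathbb Z_L^n$ that commutes with the above symmetries. Assume $r\le\varepsilon_0$ and $n,\Gamma\ge1/\varepsilon_0$, and*
$$
\|\mathbb Tv-\Gamma\mathcal N(v)\|\le\varepsilon_0\Gamma\|v\|\qquad\text{for all }v\in\mathcal V. \tag{4.6}
$$
*Then $v_0$ is a growing mode.*

*Proof.* The map $\mathcal N$ is pointwise a seminorm. By Cauchy–Schwarz and Parseval,
$$
\|\mathcal N(v)\|^2\le2\sum_k(\deg k)\,r^{2\deg k-4}|\hat v(k)|^2 .
$$
Thus $\|\mathcal N(v)\|\le2\|v\|$ on $\mathcal V$, and $\|\mathcal N(v)\|\le3r\|v\|$ if $v\perp v_0$.

We have $\zeta_j(v_0)=c_Ln^{-1/2}\omega^{t_j}\overline Y+O(1/n)$, with $c_2=2$ and $c_3=1$. As $n\to\infty$, the variable $Y$ has bounded moments and converges in law to a standard real or complex Gaussian $Y_\infty$. By the law of large numbers,
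$$
\langle\mathcal N(v_0),v_0\rangle\longrightarrow
\mathbb E\Big[\frac{c_L}L\sum_{t\in\mathbb Z_L}|\omega^t\overline Y_\infty|_*\,\big(|Y_\infty|^2-1\big)\Big].
$$
The limit is positive, because the modulus and the direction of $Y_\infty$ are independent and $\mathbb E|Y_\infty|^3>\mathbb E|Y_\infty|$. With $e_0=v_0/\|v_0\|$, we thus have $\langle\mathcal N(e_0),e_0\rangle\ge4c_0$ for large $n$, where $c_0\in(0,1)$ is absolute.

Consider $v=\alpha e_0+v^\perp$ in $\mathcal V$, with $\alpha>0$, $v^\perp\perp e_0$ and $\|v^\perp\|\le\alpha/c_0$. If $\varepsilon_0$ is small, the bounds above and (4.6) give
$$
\|\mathbb Tv-\Gamma\alpha\,\mathcal N(e_0)\|\le c_0\Gamma\alpha .
$$
The coefficient $\alpha'$ of $e_0$ in $\Pi\mathbb Tv$ therefore satisfies $\alpha'\ge3c_0\Gamma\alpha\ge2\alpha$. The orthogonal part has norm at most $3\Gamma\alpha\le\alpha'/c_0$. So $\Pi\mathbb T$ preserves this cone and at least doubles $\alpha$ at each step. Since $\mathbb T$ commutes with adding constants, the lemma follows. ∎

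### 4.4. Divergence results

**Theorem 4.5.** *Let $G=G_0$.*

(i) *For every $s\ge\frac12$ there is a constant $C_s$ with the following property. If $\theta\sqrt d\ge C_s$, then for every $p\in(0,\frac13]$ there is $g\in C_c^\infty(\mathbb R^d)$ for which the trinomial scheme satisfies (4.1). If $s^2\in[1-\theta,1+\theta]$, then (4.2) holds, so that*
$$
\limsup_{h\to0}u_h(0,0)=+\infty .
$$

(ii) *If $\theta\sqrt d$ exceeds an absolute constant, then for every $\nu>0$ there is $g\in C_c^\infty(\mathbb R^d)$ for which the central difference scheme satisfies (4.1). If $\nu d<1$, then (4.2) holds.*

*Proof.* By Lemma 4.1 it suffices to find a growing mode. Part (ii) follows from Lemma 4.3 with $d/3<\ell\le d$.

For (i), put $\rho_0=\log(2/\varepsilon_0)$ and $\rho_1=3\rho_0(1+1/\varepsilon_0)$. Let $p_0$ be a small absolute constant, fixed in Case 2.

*Case 1: $pd\le\rho_1$.* Apply Lemma 4.3 with $d/3<\ell\le d$ and $M=1+\rho_1s^2$.

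*Case 2: $pd>\rho_1$ and $p\le p_0$.* Choose $\ell=6q$ with $\rho_0\le p\ell<3\rho_0$. Take $n=\lfloor d/\ell\rfloor\ge1/\varepsilon_0$ disjoint blocks of $\ell$ coordinates, and let $t_j\in\mathbb Z_3$ be the value of $\tau$ on block $j$. By (4.3), $\mathbb T$ acts on functions $v(t)$ and commutes with the required symmetries. Put $r=P\mathsf e(0)$, computed on one block. For small $p_0$, (4.5) gives $\frac12e^{-3\rho_0}\le r\le\varepsilon_0$.

Up to a permutation of the coordinates, the discrete Hessian of $v$ at a point with phases $t$ is
$$
\sum_k\hat v(k)\,\omega^{k\cdot t}\;\mathcal D\big[\mathsf e^{k_1}\otimes\cdots\otimes\mathsf e^{k_n}\big](0).
$$
By the product form (2.3), its $j$th diagonal block is $2r\operatorname{Re}(\zeta_j(v)\,\mathcal D\mathsf e(0))$. By (4.5), $\theta/2$ times the trace norm of the block-diagonal part equals
$$
\big(1+O(q^{-1/2})\big)\,\Gamma\mathcal N(v),\qquad
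\Gamma:=\frac{3\theta rp}{2s^2}\,e^{-p\ell}q^{3/2}\sqrt n\asymp\frac{\theta\sqrt{n\ell}}{s^2}.
$$

Now let $j\ne j'$. The $(j,j')$ block of the $k$th matrix in the sum vanishes unless $k_j$ and $k_{j'}$ are both nonzero. In that case it equals $ps^{-2}r^{\deg k-2}\mathsf g_{k_j}\mathsf g_{k_{j'}}^T$, where $\mathsf g_{\pm1}\in\mathbb C^\ell$ are conjugate vectors with entries of modulus at most one.

The off-diagonal part of the Hessian therefore has rank at most $2n$. By Parseval, its Frobenius norm is at most $Cs^{-2}\|v\|$ in $L^2$. So it changes $\frac\theta2|\mathcal Dv|_1$ by at most
$$
C\theta s^{-2}\sqrt n\,\|v\|\le Cq^{-1/2}\Gamma\|v\|
$$
in $L^2$. Since $\|Av\|\le4\|v\|$, we conclude that
$$
\|\mathbb Tv-\Gamma\mathcal N(v)\|\le(4+Cq^{-1/2}\Gamma)\|v\| .
$$
Taking $p_0$ small makes $q$ large, and taking $C_s$ large makes $\Gamma$ large. Lemma 4.4 applies.

*Case 3: $p>p_0$.* Fix an integer $\ell$ with $(1-2p_0)^\ell\le\varepsilon_0$, and put $r=(1-2p)^\ell\in[3^{-\ell},\varepsilon_0]$. Take $n=\lfloor d/\ell\rfloor$ blocks, and let $t_j\in\mathbb Z_2$ be the parity of the sum of the coordinates in block $j$.

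All $\nabla_i$ vanish on functions of $t$. Thus $\mathcal Dv$ is diagonal, and its entries in block $j$ equal $-4ps^{-2}(1-2p)^{-1}r^2\zeta_j(v)$. Consequently
$$
\mathbb Tv=Av+\Gamma\mathcal N(v),\qquad
\Gamma=\frac{2\theta p\ell r^2\sqrt n}{s^2(1-2p)}\ge\frac{c\,\theta\sqrt d}{s^2}.
$$
Lemma 4.4 applies when $C_s$ is large. ∎

**Remark 4.6.** Estimate (4.1) implies $\|u_h(0,\cdot)\|_h\to\infty$ along the sequence. For each $s\ge1$, Theorems 3.1 and 4.5 therefore determine the threshold for convergence up to a constant factor, uniformly in $p$.

## 5. The vanishing moment method

In this section $G=G_1$. The idea is as follows. On a torus of large dimension $n$, the function $m=\sqrt{2/n}\sum_i\cos x_i$ is nearly Gaussian, and $m^2-1$ is nearly an eigenfunction of the Laplacian. The Hessian of $m^2/2$ consists of a rank-one matrix and a diagonal matrix with small entries, whose squared Frobenius norm is close to $m^2$. For small $b$, the function $N_b$ ignores the first part and is quadratic on the second. It thus reproduces $m^2$. Damping of high frequencies lets us correct this approximate solution to an exact one.

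### 5.1. A fixed point lemma

Let $\mu$ be a function on the positive even integers such that
$$
\mu(\lambda)\ge\tfrac13\lambda(\lambda+1),\qquad\text{with equality for }\lambda=2,4. \tag{5.1}
$$
For large $R$ and $0<b\le1$, put
$$
n=\lceil R^2/b^2\rceil,\qquad K=R^{3/2},\qquad\delta=e^{-R^2/64}.
$$
Thus $R\le b\sqrt n\le2R$.

Let $\Omega$ be either $(\mathbb R/2\pi\mathbb Z)^n$ or its subgroup of mesh $2\pi/L$, where $L\ge K$ is even. In the second case we represent frequencies with $|k_i|\le L/2$. Call a function on $\Omega$ *symmetric* if it is invariant under signed permutations of the coordinates and under translation by $(\pi,\dots,\pi)$. Its frequencies then have $|k|^2$ even.

Let $\mathcal H$ be the space of real, symmetric, mean-zero functions in $L^2(\Omega)$. Let $\mathcal S$ be the matrix-valued multiplier on $\mathcal H$ with symbol $-kk^T/\mu(|k|^2)$ for $|k|^2\le K$, and $0$ otherwise. Its symbol has Frobenius norm at most one. Finally, put
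$$
f_0:=\frac2n\sum_{i\ne j}\cos x_i\cos x_j,\qquad
\mathcal B:=\{f\in\mathcal H:\|f-f_0\|\le\delta\}.
$$

**Lemma 5.1.** *There are absolute constants $\varepsilon_1,R_0>0$, and for each $R\ge R_0$ a number $b_0(R)>0$, with the following property. Let $b\le b_0(R)$. Let $\mathcal F$ be a continuous map from $\mathcal B$ to the real symmetric functions in $L^2(\Omega)$, with relatively compact range, such that*
$$
\|\mathcal F(f)-N_b(\mathcal Sf)\|\le\varepsilon_1\delta\qquad\text{for all }f\in\mathcal B. \tag{5.2}
$$
*Then $\mathcal F(f)=f+c$ for some $f\in\mathcal B$ and some constant $c\in[\frac12,2]$.*

*Proof. Step 1: the approximate solution.* Put
$$
m=\sqrt{2/n}\sum_i\cos x_i,\qquad Q=\frac2n\sum_i\cos^2x_i,\qquad
\gamma_0=-m\sqrt{2/n}\,\operatorname{diag}(\cos x_i).
$$
Since $\mu(2)=2$,
$$
\mathcal Sf_0=\tfrac12D^2f_0=\gamma_0+\frac2n(\sin x_i\sin x_j)_{ij}+\frac2n\operatorname{diag}(\cos2x_i).
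$$
Hence $|\mathcal Sf_0-\gamma_0|_1\le4$. Also $f_0=m^2-Q$ and $|\gamma_0|^2=m^2Q\le2m^2$, so
$$
\big\||\gamma_0|^2-1-f_0\big\|=\|(m^2+1)(Q-1)\|\le Cn^{-1/2}.
$$

Outside the set $E=\{|m|>R/\sqrt2\}$ we have $-bI\le\gamma_0\le bI$. By (2.1), for every symmetric matrix $\gamma$,
$$
\big|N_b(\mathcal Sf_0+\gamma)-|\gamma_0|^2-2\gamma_0:\gamma\big|\le8b+2|\gamma|^2+4m^2\mathbf 1_E .
$$
By Hoeffding's inequality, $E$ has measure at most $2e^{-R^2/8}$ and the moments of $m$ are bounded. Thus $\|m^2\mathbf 1_E\|\le C\delta^2$.

We use Weissler's theorem [21]: $e^{t\Delta}$ is a contraction from $L^2$ to $L^4$ of the circle when $e^{-2t}\le\frac13$. By tensorization, the same holds on tori of every dimension. A trigonometric polynomial with frequencies in $\{|k|^2\le K\}$ therefore has $L^4$ norm at most $3^{K/2}$ times its $L^2$ norm. Minkowski's inequality extends this to matrix-valued polynomials. Both norms are unchanged on the subgroup, since $L>4\sqrt K$.

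Combining these estimates, for $\psi\in\mathcal H$ with $\|\psi\|\le\delta$ we obtain
$$
\big\|N_b(\mathcal S(f_0+\psi))-1-f_0-2\gamma_0:\mathcal S\psi\big\|\le C\big(3^K\delta^2+b+n^{-1/2}\big). \tag{5.3}
$$

*Step 2: the linear term.* We have
$$
2\gamma_0:D^2v=2m\,\mathsf av,\qquad \mathsf a:=-\sqrt{2/n}\sum_i\cos x_i\,\partial_i^2 .
$$
For $\mathbf n=(n_1,n_2,\dots)$, let $e_{\mathbf n}$ be the normalized sum of the products $\prod_{i:k_i>0}\sqrt2\cos(k_ix_i)$, taken over all $k\in\mathbb N_0^n$ having exactly $n_j$ entries equal to $j$ for each $j\ge1$. Put $\lambda(\mathbf n)=\sum_jj^2n_j$. The $e_{\mathbf n}$ with even $\lambda(\mathbf n)\in[2,K]$ form an orthonormal basis of the low-frequency part of $\mathcal H$.

Write $\mathbf n\pm j$ for the vector with $n_1$ replaced by $n_1\pm j$. For $\lambda(\mathbf n)\le K$ we claim that, in $L^2$,
$$
\begin{aligned}
m\,e_{\mathbf n}&=\sqrt{n_1+1}\,e_{\mathbf n+1}+\sqrt{n_1}\,e_{\mathbf n-1}+O_K(n^{-1/2}),\\
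\mathsf a\,e_{\mathbf n}&=\sqrt{n_1}\,e_{\mathbf n-1}+O_K(n^{-1/2}).
\end{aligned} \tag{5.4}
$$
These are the familiar Hermite asymptotics of symmetric statistics [6], and they follow by counting.

Let $l=\sum_jn_j$. The sum defining $e_{\mathbf n}$ has $n!/((n-l)!\prod_jn_j!)$ orthonormal terms. Multiplying one of them by $n^{-1/2}\sqrt2\cos x_i$ has three possible effects.

- If $k_i=0$, a factor is added. These contributions total $\sqrt{(n_1+1)(n-l)/n}\;e_{\mathbf n+1}$.
- If $k_i=1$, the constant in $2\cos^2x_i=1+\cos2x_i$ removes a factor. These contributions total $\sqrt{n_1(n-l+1)/n}\;e_{\mathbf n-1}$.
- All other contributions preserve the set of active coordinates. Their total norm is $O_K(n^{-1/2})$.

For $\mathsf a$ the first kind is absent and the second is unchanged. This proves (5.4).

The error terms have bounded degree, so multiplication by $m$ is bounded on them uniformly in $n$. Hence
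$$
\|\Pi(2\gamma_0:\mathcal S\psi)-\mathcal L\psi\|\le C_Kn^{-1/2}\|\psi\|, \tag{5.5}
$$
where $\mathcal L$ vanishes on frequencies with $|k|^2>K$ and
$$
\mathcal Le_{\mathbf n}:=\frac2{\mu(\lambda(\mathbf n))}\Big(n_1e_{\mathbf n}+\sqrt{n_1(n_1-1)}\,\Pi e_{\mathbf n-2}\Big).
$$

By (5.1), the diagonal entries of $\mathcal L$ equal $2$ for $\lambda=2$. They equal $\frac65$ or $0$ for $\lambda=4$, and lie in $[0,\frac67]$ for $\lambda\ge6$. So we may write $I-\mathcal L=\mathsf D-\mathsf E$, where $\mathsf D$ is diagonal with $\|\mathsf D^{-1}\|\le7$. The operator $\mathsf E$ is a weighted shift that lowers $\lambda$ by two, with weights at most $6/(\lambda+1)$. Therefore $\|(\mathsf D^{-1}\mathsf E)^j\|\le21^j/j!$, and
$$
\|(I-\mathcal L)^{-1}\|\le7e^{21}.
$$

*Step 3: the fixed point.* Set $\varepsilon_1=1/(14e^{21})$. Note that $3^K\delta\to0$ as $R\to\infty$. Choose first $R$ large and then $b$ small. By (5.2), (5.3) and (5.5), the map
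$$
\psi\longmapsto(I-\mathcal L)^{-1}\big[\Pi\mathcal F(f_0+\psi)-f_0-\mathcal L\psi\big]
$$
sends the ball of radius $\delta$ in $\mathcal H$ into itself. It is continuous and compact, so Schauder's theorem gives a fixed point $\psi$. Then $f=f_0+\psi$ satisfies $\Pi\mathcal F(f)=f$. By (5.2) and (5.3), the mean of $\mathcal F(f)$ is $1+O(\delta)$. ∎

### 5.2. Wrong limits

Let $\phi:[0,\infty)\to[0,\infty)$ be convex and not identically zero, with $\phi(0)=0$. We consider the regularized operator
$$
G_1(D^2u)+\tfrac12\phi(-\varepsilon\Delta)\Delta u .
$$
The choice $\phi(\lambda)=2\lambda$ is the vanishing moment method. Higher powers of $\lambda$ give damping of higher order.

Convexity gives $\phi(4\rho)\ge2\phi(2\rho)$. By continuity there is therefore $\rho>0$ such that
$$
\frac{1+\phi(4\rho)}{1+\phi(2\rho)}=\frac53,
$$
and then $\phi(2\rho)\le2$. Define
$$
\mu(\lambda):=\lambda\,\frac{1+\phi(\rho\lambda)}{1+\phi(2\rho)},\qquad
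b:=\frac\theta{2(1+\phi(2\rho))}\in\Big[\frac\theta6,\frac\theta2\Big]. \tag{5.6}
$$
The convex function $\mu(\lambda)/\lambda$ equals $1$ at $2$ and $\frac53$ at $4$. Hence (5.1) holds.

**Theorem 5.2.** *There are absolute constants $\theta_0,C_0>0$ with the following property. If $\theta\le\theta_0$ and $\theta\sqrt d\ge C_0$, then for every $\phi$ as above there are a periodic $V\in H^2_{\rm loc}(\mathbb R^d)$ and a constant $c\ge1/(2\theta)$ such that*
$$
G_1(D^2V)+\tfrac12\phi(-\Delta)\Delta V=c. \tag{5.7}
$$
*For the vanishing moment method, $V\in C^4$ and the following hold.*

(i) *The functions $u_\varepsilon=c(T-t)+\varepsilon V(x/\sqrt\varepsilon)$ solve*
$$
-\partial_tu_\varepsilon-G_1(D^2u_\varepsilon)+\varepsilon\Delta^2u_\varepsilon=0. \tag{5.8}
$$
*They have uniformly bounded Hessians and converge uniformly to $c(T-t)$, which does not solve (1.1).*

(ii) *For all small $\varepsilon$, the stationary equation*
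$$
u_\varepsilon-G_1(D^2u_\varepsilon)+\varepsilon\Delta^2u_\varepsilon=0
$$
*has a classical periodic solution. These solutions have uniformly bounded Hessians and converge uniformly, along a subsequence, to a constant at least $1/(2\theta)$. The only bounded viscosity solution of $u-G_1(D^2u)=0$ is zero.*

*Proof.* Use (5.6) and the full torus $\Omega$. Put
$$
v=\mu(-\Delta)^{-1}f,\qquad\mathcal F(f)=N_b(D^2v).
$$
The symbol of $f\mapsto D^2v$ has norm at most $3/|k|^2$, so $\mathcal F$ is continuous and compact. This symbol agrees with that of $\mathcal S$ for $|k|^2\le K$. For $f\in\mathcal B$, the part of $f$ with $|k|^2>K$ has norm at most $\delta$. By (2.1),
$$
\|\mathcal F(f)-N_b(\mathcal Sf)\|\le2b\sqrt n\cdot3\delta/K\le12R^{-1/2}\delta .
$$
Fix $R\ge R_0$ so large that this is at most $\varepsilon_1\delta/2$, and take $\theta_0\le b_0(R)$. Since $b\ge\theta/6$, we have $n\le d$ when $C_0$ is large.

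Lemma 5.1 gives $N_b(D^2v)=f+c'$ with $c'\in[\frac12,2]$. Define
$$
V(x)=(b\rho)^{-1}v(\sqrt\rho\,x_1,\dots,\sqrt\rho\,x_n).
$$
By (5.6), the left side of (5.7) equals
$$
-\frac{1+\phi(2\rho)}{2b}f+\frac\theta{4b^2}N_b(D^2v)=\frac{\theta c'}{4b^2}\ge\frac1{2\theta}.
$$

For $\phi(\lambda)=2\lambda$ the equation reads $\Delta^2V=G_1(D^2V)-c$. Since $G_1$ is Lipschitz, $D^2V\in L^q$ implies $V\in W^{4,q}$ on the torus, for $2\le q<\infty$. Sobolev embedding, iteration and the Schauder estimate give $V\in C^4$. Part (i) follows by scaling.

For (ii), seek $u_\varepsilon=c_\varepsilon+\varepsilon V_\varepsilon(x/\sqrt\varepsilon)$. This leads to the same fixed point problem, with $\mu$ replaced by $\mu+4b\varepsilon/(\theta\rho)$ in the definition of $v$. For small $\varepsilon$, (5.2) still holds with the original $\mathcal S$. We obtain constants $c_\varepsilon\ge1/(2\theta)$ that are bounded, and functions $V_\varepsilon$ that are bounded in $H^2$. The preceding bootstrap bounds them in $C^4$. The last assertion of (ii) is the comparison principle. ∎

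The order of the threshold is sharp here as well. Suppose $V$ is a periodic solution of (5.7), and let $f=-\frac12(1+\phi(-\Delta))\Delta V$. Then $\|D^2V\|\le2\|f\|$ and $f=\frac\theta4\Pi N_1(D^2V)$. Hence $\|f\|\le\theta\sqrt d\,\|f\|$. If $\theta\sqrt d<1$, then $V$ is constant and $c=0$.

### 5.3. The trinomial scheme with a large reference volatility

The term $\Phi$ in (2.5) acts as a numerical moment, with strength proportional to $s^2$. In the ten-dimensional example of [11], the reference volatility is about $d/2$ times the largest admissible one. Theorem 4.5 does not cover such a choice, because its constant depends on $s$. The next result does.

**Theorem 5.3.** *There are absolute constants $\theta_0,C_0,C_1>0$ with the following property. Let $G=G_1$, $\theta\le\theta_0$, $p\in(0,\frac13]$ and $s\ge\frac12$. The trinomial scheme has a spurious wave if*
$$
d\ge C_0\theta^{-2}\Big(1+\frac1{ps^2}\Big). \tag{5.9}
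$$
*If $d\ge C_1\theta^{-4}$, it has a spurious wave for every such choice of $p$ and $s$.*

*Proof.* Take $\phi(\lambda)=s^2(e^\lambda-1-\lambda)/\lambda$, and let $\rho,\mu,b$ be as in (5.6). From $s^2\rho\le\phi(2\rho)\le2$ we get $\rho\le8$. Then $\frac23\le\phi(4\rho)\le Cs^2\rho$. Thus $s^2\rho$ lies between two positive absolute constants.

For a large constant $L_0$, put $\ell=\lceil L_0^2(1+\rho/p)\rceil$. Let $L$ be the even integer nearest to $\pi\sqrt{2p\ell/\rho}$. Then
$$
L\ge L_0,\qquad\frac{p\ell}2\Big(\frac{2\pi}L\Big)^2=\rho\big(1+O(1/L_0)\big).
$$
The numbers $R$ and $L_0$ will be absolute constants, so (5.9) ensures $n\ell\le d$.

Choose $n$ disjoint blocks $B_j$ of $\ell$ coordinates. Identify functions on the subgroup $\Omega$ with functions on $\mathbb Z^d$ through $x_j=\frac{2\pi}L\sum_{i\in B_j}z_i$. The frequency $k$ then corresponds to $\kappa_i=2\pi k_j/L$ for $i\in B_j$. Define
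$$
V=\frac\theta{4b^2}(1-A)^{-1}f,\qquad\mathcal F(f)=N_b(b\,\mathcal DV).
$$
The function $\mathcal F(f)$ is symmetric. If $\mathcal F(f)=f+c'$, then $\mathbb TV=V+\theta c'/(4b^2)$. It therefore suffices to verify (5.2).

By (2.4) and (2.5), the map $f\mapsto b\,\mathcal DV$ has symbol
$$
-\frac{1+\phi(2\rho)}{1+\Phi}\,\Sigma .
$$
Let $J:\mathbb R^n\to\mathbb R^d$ be the isometry onto vectors that are constant on each block. Let $I_j$ be $1/\ell$ times the coordinate projection onto $B_j$. Then
$$
\Sigma=J\vartheta\vartheta^TJ^T+\sum_j\omega_jI_j,\qquad\omega_j\ge0,\qquad|\vartheta|^2+\sum_j\omega_j=1,
$$
where $\vartheta,\omega\in\mathbb R^n$ depend on $k$. For any symmetric $n\times n$ matrix $\gamma$ and any $\omega\in\mathbb R^n$,
$$
N_b(J\gamma J^T)=N_b(\gamma),\qquad
\Big|J\gamma J^T+\sum_j\omega_jI_j\Big|_1\le\sqrt n\,(|\gamma|+|\omega|). \tag{5.10}
$$

Each $w_i$ is at most $W/\ell$. Hence the $j$th elementary symmetric polynomial $\mathsf p_j$ of the $w_i$ satisfies
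$$
0\le\frac{W^j}{j!}-\mathsf p_j\le\frac{W^j}{2\ell\,(j-2)!},\qquad j\ge2 .
$$
Since $\Phi=s^2W^{-1}\sum_{j\ge2}\mathsf p_j$, this gives
$$
\Phi\ge\tfrac14s^2W,\qquad|\Phi-\phi(W)|\le s^2We^W/(2\ell). \tag{5.11}
$$

*High frequencies.* The inequality $1-\cos\kappa\ge2\kappa^2/\pi^2$ on $[-\pi,\pi]$ gives $W\ge\rho|k|^2/3$ for large $L_0$. So $\Phi\ge c|k|^2$ with an absolute $c>0$. By (2.1), (5.10) and Parseval, the frequencies with $|k|^2>K$ contribute at most $CR\delta/K$ to the left side of (5.2).

*Low frequencies.* For $0<|k|^2\le K$, Taylor's formula gives
$$
W=\rho|k|^2\big(1+O_K(1/L_0)\big),\qquad\vartheta=k/|k|+O_K(1/L_0),\qquad|\omega|=O_K(1/L_0).
$$
By (5.11), also $\Phi=\phi(\rho|k|^2)+O_K(1/L_0)$. These estimates are uniform in $p$, $s$ and $n$. Up to these errors, the symbol is that of $J(\mathcal Sf)J^T$. The low frequencies therefore contribute at most $C_KR/L_0$.

Choose first $R$ and then $L_0$ so that the two contributions total at most $\varepsilon_1\delta$. Take $\theta_0\le b_0(R)$. Lemma 5.1 proves the first assertion.

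Finally, suppose that $d\ge C_1\theta^{-4}$ and that (5.9) fails. For large $C_1$ we then have $ps^2\le2C_0\theta^2/C_1$. Choose $\ell=6q\asymp\theta^{-2}$ large enough for Lemma 4.3 with $M=1$. If $C_1$ is large, then $\ell\le d$ and $ps^2\ell\le1$, and that lemma supplies the wave. ∎

The terminal values in (2.6) and in Theorem 5.2(i) depend on the approximation parameter, although they tend to zero uniformly. Uniform convergence also fails for a fixed terminal value.

**Corollary 5.4.** *Consider (5.8) under the hypotheses of Theorem 5.2, or the trinomial scheme under the hypotheses of Theorem 5.3. There is $g\in C_b^2(\mathbb R^d)$, vanishing at infinity, such that the approximations with terminal value $g$ do not converge uniformly to $u$ at $t=0$.*

*Proof.* For (5.8), let $\varepsilon_k\to0$ and let $\chi$ be as in Lemma 4.1. Put
$$
g(x)=\sum_k\varepsilon_k\,\chi\Big(\frac{x-x_k}{R_k}\Big)V\Big(\frac{x-x_k}{\sqrt{\varepsilon_k}}\Big),
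$$
with $R_k\ge1$, $|x_k|\to\infty$ and disjoint supports. The norm of $g$ in $C_b^2$ is bounded independently of these choices.

For $t\le T$, the kernel of $e^{-t\varepsilon\Delta^2}$ and its Hessian have norms at most $C_\varepsilon$ and $C_\varepsilon t^{-1/2}$ in $L^1(e^{|x|}dx)$. Duhamel's formula therefore gives a unique mild solution that is bounded together with its Hessian. Apply Gronwall's inequality with the weight $e^{-|x-x_k|}$. For $\varepsilon=\varepsilon_k$, it shows that this solution differs at $(0,x_k)$ from the translated solution of Theorem 5.2(i) by at most $C_{\varepsilon_k}e^{-R_k/2}$.

Choosing $R_k$ large gives $u_{\varepsilon_k}(0,x_k)\to cT$. On the other hand, comparison with the barriers of Section 3 shows that $u(0,x_k)\to0$.

For the trinomial scheme, paste the waves (2.6) in the same way, with $V$ extended to a trigonometric polynomial. Take $x_k$ on the $k$th lattice, and take $R_k$ so large that the cutoff equals one on the domain of dependence of $(0,x_k)$. ∎

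## 6. Some further comments

The constants in Sections 4 and 5 are large, and we have not tried to optimize them. The theorems do not conflict with the experiments of [11] in dimension ten. They show that those experiments do not reflect a general convergence theorem. We do not know the smallest dimension in which either failure occurs.

There is also no conflict with results of Strang's type [20]. The generator $G_0$ is not differentiable, and the spurious waves for $G_1$ have Hessians that do not tend to zero with the mesh.

In Theorem 5.2(ii), the zero function solves the regularized equation too. The theorem shows that limits of the vanishing moment method need not be unique and need not be viscosity solutions. It does not exclude an additional rule that selects the right branch.

We have worked on the whole space and on tori, and with scalar $\sigma_0$, which is the natural choice for rotation-invariant generators. Dirichlet problems, general matrices $\sigma_0$, and pointwise convergence below the threshold are not treated here.
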